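\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}[1]{T^n_{\langle #1\rangle}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Examples}

\begin{document}

\title{The longest external branches of dustless $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
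\noindent
In the genealogy of a sample, an external branch joins an individual to the first ancestor that it shares with another one. Diehl and Kersting found the limit law of the longest external branches of a $\Lambda$-coalescent when the rate of decrease $\mu$ varies regularly with an exponent larger than $1$, and for the Bolthausen-Sznitman coalescent. We treat dustless coalescents with no regularity assumption on $\mu$. Under an integral condition on very large mergers, which holds in particular for every coalescent coming down from infinity, the longest external branches are asymptotically a deterministic transform of a standard Poisson process, shifted by an independent passage time. Under mild moment conditions we also determine the shift. It is negligible if and only if $\mu(n)/(n\log n)\to\infty$. If this ratio has a positive finite limit, the extremal lengths converge to an explicit Cox process. For smaller rates the shift can dominate, which leads to normal and stable limits.

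\bigskip
\noindent\emph{AMS 2020 subject classification:} 60J90 (primary), 60F05, 60G70, 60J27\\
\emph{Keywords:} $\Lambda$-coalescent, external branch lengths, extreme values, Poisson point process, Cox point process, passage times
\end{abstract}

\section{Introduction and main results}

Coalescents describe how the ancestral lines of a sample of genes join when they are followed into the past. The $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sag99} allow several lines to join at once. They include Kingman's coalescent \cite{King82}, the Bolthausen-Sznitman coalescent \cite{BS98} and the Beta-coalescents. A mutation on an external branch is carried by one member of the sample only, so the longest external branches belong to the genetically most isolated individuals. These branches are the subject of this paper.

\medskip

Let $\Lambda\neq0$ be a finite measure on $[0,1]$. The $n$-coalescent $(\Pi_n(t),\,t\ge0)$ starts from the partition of $\{1,\dots,n\}$ into singletons. While there are $b$ blocks, any $k\geq 2$ of them merge at rate $\lambda_{b,k}:=\int p^{k-2}(1-p)^{b-k}\Lambda(dp)$. We write $N_n(t)$ for the number of blocks at time $t$ and
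\[\rho(r):=\inf\{t\ge0:\,N_n(t)\le r\}\]
for the passage time below $r$. The rate of decrease $\mu(b):=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}$ extends to real $x\ge1$, and we set
\begin{equation}\label{mu}
\mu(x)=\int_{[0,1]}\big((1-p)^x-1+xp\big)\frac{\Lambda(dp)}{p^2},\qquad \kappa(x):=\frac{\mu(x)}x.
\end{equation}
The coalescent is dustless if and only if $\kappa(x)\to\infty$ \cite[Lemma 1]{DKa}. In line with Schweinsberg's criterion \cite{Schw00}, we say that it comes down from infinity if $\int_2^\infty dx/\mu(x)<\infty$.

The external branch lengths are $T_i^n:=\inf\{t\geq 0:\{i\}\notin\Pi_n(t)\}$, and $\T1\ge\T2\ge\cdots$ is their decreasing rearrangement. For $c>0$, define $s_n(c)$, $s_n$ and $t_n$ by
\[\mu(s_n(c))=c\,\kappa(n),\qquad s_n:=s_n(1),\qquad t_n:=\int_{s_n}^n\frac{dx}{\mu(x)}.\]
Throughout, $\Gamma_1<\Gamma_2<\cdots$ are the points of a Poisson process of rate $1$ on $(0,\infty)$.

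\medskip

The limit law of the longest external branches was found by Janson and Kersting \cite{JK11} for Kingman's coalescent. Diehl and Kersting \cite[Theorems 1.5 and 1.6]{DK} obtained a Poisson limit when $\mu$ varies regularly with exponent $\alpha\in(1,2]$, and a Cox limit for the Bolthausen-Sznitman coalescent; see also the survey \cite{KW20}. The second result uses exact moment formulae for that coalescent. As far as we know, no other case with $\alpha=1$ has been settled, and no case without regular variation.

Our basic assumption only restricts the mergers that absorb nearly all blocks:
\begin{equation}\label{A}
\int_2^\infty\Lambda\big([1-\tfrac1x,1]\big)\,\frac{dx}{\mu(x)}<\infty.
\end{equation}
At times we also need the related condition
\begin{equation}\label{B}
\int_2^\infty\Lambda\big([1-\tfrac1x,1]\big)\,\frac{dx}{x\log x}<\infty.
\end{equation}
Both hold if $\int|\log(1-p)|\,\Lambda(dp)<\infty$, and hence for all Beta-coalescents. Every coalescent coming down from infinity satisfies \eqref{A}.

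The first theorem locates the end of a branch by the number of blocks present at that moment. On this scale the limit does not depend on $\Lambda$. Let
\[\xi_j^n:=\frac{n}{\mu(n)}\,\mu\big(N_n(\T j-)\big).\]

\begin{theorem}\label{universal}
For a dustless $\Lambda$-coalescent satisfying \eqref{A}, any $\ell\in\N$ and any bounded continuous $g:\R^\ell\to\R$, we have
\[\E\big[g(\xi_1^n,\dots,\xi_\ell^n)\,\big|\,N_n\big]\ \longrightarrow\ \E\big[g(\Gamma_1,\dots,\Gamma_\ell)\big]\]
in probability as $n\to\infty$.
\end{theorem}

We do not claim that \eqref{A} is necessary, but it cannot simply be dropped. If $\Lambda$ is Lebesgue measure plus an atom at $1$, the Bolthausen-Sznitman tree is cut off at an exponential time. Its longest external branches diverge in probability, so $\PP(\xi_1^n=\xi_2^n)\to1$.

To pass from block numbers to lengths, put
\[q_n(c):=\kappa(s_n)\int_{s_n(c)}^{s_n}\frac{dx}{\mu(x)},\qquad c>0.\]
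We have $q_n(1)=0$. On compact subsets of $(0,\infty)$, the slopes $-q_n'$ stay bounded away from $0$ and $\infty$ as $n\to\infty$; see \eqref{slope}.

\begin{theorem}\label{lengths}
For a dustless $\Lambda$-coalescent satisfying \eqref{A} and any $j\in\N$, we have
\[\kappa(s_n)\big(\T j-\rho(s_n)\big)=q_n(\xi_j^n)+o_P(1)\]
as $n\to\infty$.
\end{theorem}

Thus the gaps between the longest branches are always of order $1/\kappa(s_n)$. Their common location $\rho(s_n)$ is a function of $N_n$, and so by Theorem \ref{universal} it is asymptotically independent of the $\xi_j^n$. The remaining results describe this random shift.

\medskip

Define $v_n(t)$ by $\int_{v_n(t)}^ndx/\mu(x)=t$, and let $\bar F_n(t):=\mu(v_n(t))/\mu(n)$. By \cite[Theorem 4.1]{DK}, every dustless coalescent satisfies $\PP(T_1^n>t)=\bar F_n(t)+o(1)$ uniformly in $t$. The next theorem tells us exactly when the longest branches behave like the largest of $n$ independent variables with tail $\bar F_n$.

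\begin{theorem}\label{iid}
Suppose that the $\Lambda$-coalescent comes down from infinity, or that it is dustless and satisfies \eqref{A} and \eqref{B}. Then the following statements are equivalent:
\begin{enumerate}
\item $\mu(n)/(n\log n)\to\infty$.
\item For all $\ell\in\N$, we have $\big(n\bar F_n(\T1),\dots,n\bar F_n(\T\ell)\big)\tod(\Gamma_1,\dots,\Gamma_\ell)$.
\item There are numbers $c_n$ such that $\kappa(s_n)(\rho(s_n)-c_n)\to0$ in probability.
\end{enumerate}
If they hold, one may take $c_n=t_n$. They hold for every coalescent coming down from infinity.
\end{theorem}

If $\mu$ varies regularly with exponent $\alpha\in[1,2]$, then $s_n(c)\sim c^{1/\alpha}s_n$ and therefore, locally uniformly,
\begin{equation}\label{qalpha}
q_n(c)\ \longrightarrow\ q^{(\alpha)}(c):=\int_{c^{1/\alpha}}^1\frac{dx}{x^\alpha}=
\begin{cases}(c^{-(\alpha-1)/\alpha}-1)/(\alpha-1),&\alpha>1,\\ -\log c,&\alpha=1.\end{cases}
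\end{equation}
The three theorems then give the following corollary.

\begin{cor}\label{regvar}
In the setting of Theorem \ref{iid}, let $\mu$ vary regularly with exponent $\alpha\in[1,2]$, and let $\mu(n)/(n\log n)\to\infty$. Then for $\ell\in\N$,
\[\big(\kappa(s_n)(\T j-t_n)\big)_{j\le\ell}\ \tod\ \big(q^{(\alpha)}(\Gamma_j)\big)_{j\le\ell}.\]
\end{cor}

For $\alpha>1$ we have $\kappa(s_n)t_n\to1/(\alpha-1)$, and we recover \cite[Theorem 1.5]{DK}. For $\alpha=1$ the longest external branch is asymptotically Gumbel distributed.

\medskip

From now on, suppose that the coalescent does not come down from infinity. Then $\Lambda(\{0\})=0$, and \eqref{A} forces $\Lambda(\{1\})=0$. Formula \eqref{mu} therefore also defines $\mu(\ii u)$ for $u\in\R$. This is the characteristic exponent of an infinitely divisible law, and it governs the shift.

\begin{theorem}\label{cox}
Suppose that $\mu(n)\sim\theta n\log n$ with $0<\theta<\infty$ and that \eqref{B} holds. Then for $\ell\in\N$,
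\[\big(\theta\log\log(n)\,(\T j-t_n)\big)_{j\le\ell}\ \tod\ (Z-\log\Gamma_j)_{j\le\ell},\]
where $Z$ is independent of $(\Gamma_j)$ and
\[\E\big[e^{\ii uZ}\big]=\exp\Big(\frac1\theta\int_0^u\mu(\ii v)\,\frac{dv}v\Big).\]
\end{theorem}

The limit points form a Cox process directed by $e^Ze^{-x}dx$. In contrast to Corollary \ref{regvar}, the limit depends on the whole measure $\Lambda$.

The law of $Z$ has appeared before. M\"ohle and Vetter \cite{MV21,MV22} showed, under the stronger requirement $x\mu''(x)\to\theta$, that $\log(N_n(t)/v_n(t))$ converges on bounded time intervals to an Ornstein-Uhlenbeck type process driven by the exponent $\mu(\ii u)$. The stationary law of that process is the law of $Z$. Their theorems do not reach the diverging times $t_n$, and we do not use them.

\medskip

The last theorem again makes no regularity assumption on $\mu$ at infinity. Suppose that there are $m\ge0$, $0<\gamma\le2$ and a complex number $d$ with positive real part such that
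\begin{equation}\label{C}
\psi(u):=\mu(\ii u)+\ii mu\ \sim\ -d\,u^\gamma\qquad\text{as }u\downarrow0.
\end{equation}
The main case is
\[\sigma^2:=\int\log^2(1-p)\,\frac{\Lambda(dp)}{p^2}<\infty.\]
Then \eqref{A} holds, and so does \eqref{C} with $\gamma=2$, $d=\sigma^2/2$ and $m=\int(-\log(1-p)-p)\,p^{-2}\Lambda(dp)$. Put
\[t_n^*:=\int_{s_n}^n\frac{dx}{\mu(x)+mx},\qquad b_n:=\Big(\int_{s_n}^n\frac{dx}{x(\kappa(x)+m)^{1+\gamma}}\Big)^{1/\gamma},\qquad a_n:=\kappa(s_n)\wedge\frac1{b_n}.\]
Let $Z_n$ be an infinitely divisible variable, independent of $(\Gamma_j)$, with
\[\E\big[e^{\ii uZ_n}\big]=\exp\Big(\int_{s_n}^n\psi\Big(\frac u{\kappa(x)+m}\Big)\frac{dx}{\mu(x)+mx}\Big).\]

\begin{theorem}\label{general}
Suppose that the $\Lambda$-coalescent is dustless, does not come down from infinity, and satisfies \eqref{A} and \eqref{C}. Let $\ell\in\N$.
\begin{enumerate}
\item The laws of the two vectors
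\[a_n\big(\T j-t_n^*\big)_{j\le\ell}\qquad\text{and}\qquad a_n\Big(Z_n+\frac{q_n(\Gamma_j)}{\kappa(s_n)}\Big)_{j\le\ell}\]
form tight sequences, and their Prokhorov distance tends to $0$.
\item If $\kappa(s_n)b_n\to\infty$, then
\[\Big(\frac{\T j-t_n^*}{b_n}\Big)_{j\le\ell}\ \tod\ (W,\dots,W),\]
where $\E[e^{\ii uW}]=e^{-du^\gamma}$ for $u>0$. If $\sigma^2<\infty$, then $W$ is centered normal with variance $\sigma^2$.
\end{enumerate}
\end{theorem}

Together, Theorems \ref{iid} and \ref{general} give the asymptotic joint law of the longest external branches for every coalescent coming down from infinity and for every dustless coalescent with $\sigma^2<\infty$.

\begin{ex}
\begin{enumerate}
\item Theorem \ref{cox} applies to the Beta$(1,b)$-coalescent for all $b>0$, with $\theta=b$. For $b=1$, the Bolthausen-Sznitman case, we have $\kappa(x)=\Gamma'(1+x)/\Gamma(1+x)+c_0$, where $c_0+1$ is Euler's constant. Hence $Z=\log E+c_0$ with $E$ standard exponential. With $L:=\log\log n$,
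\[t_n=\log s_n+O(1/s_n)=L-\log L+\frac{\log L-c_0+o(1)}L.\]
The constant $c_0$ cancels, and we recover \cite[Theorem 1.6]{DK}.

\item Let $\Lambda(dp)=(1+\log\frac1p)^{\beta-1}dp$ with $\beta>0$. Then $\kappa(x)\sim(\log x)^\beta/\beta$ by \cite[Lemma 2]{DKa}, so $\alpha=1$ and $\log s_n\sim\beta\log\log n$. The limit law of $\T1$ is Gumbel for $\beta>1$ and, up to a translation, logistic for $\beta=1$. For $\beta<1$ it is normal, because $\kappa(s_n)^2b_n^2$ is at least of order $(\log s_n)^{1-\beta}$. In this range $b_n^2$ is of order
\[(\log\log n)^{1-3\beta}\ \text{ if }\beta>\tfrac13,\qquad\log\log n\ \text{ if }\beta=\tfrac13,\qquad(\log n)^{1-3\beta}\ \text{ if }\beta<\tfrac13.\]

\item If $\Lambda(dp)=\log\log(3/p)\,dp$, then $\kappa(x)\sim\log x\,\log\log x$. This coalescent does not come down from infinity, and yet the limit is Gumbel.
\end{enumerate}
\end{ex}

We add some words on the proofs. As in \cite{DKa,DK}, the probability that an external branch survives, given $N_n$, is expressed through the sum of the reciprocals of the states visited by $N_n$. From \cite{DKa} we also take the idea of evaluating this sum by a martingale and a Riemann approximation, together with the link between $\kappa'$ and the total jump rate. There the method is confined to times tending to $0$, during which no large merger occurs. We remove this restriction by showing that all large mergers together change $\log\kappa(N_n)$ by only $o_P(1)$, however many of them there are. The shift is then handled by a single estimate for the characteristic function of $\rho(r)$. It comes from Dynkin's formula, applied to an approximate eigenfunction of the generator in the spirit of the classical WKB ansatz.

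Section \ref{sec_rates} contains estimates on the rates, and Section \ref{sec_lln} the laws of large numbers. Theorems \ref{universal} and \ref{lengths} are proved in Section \ref{sec_poisson}. Section \ref{sec_fluct} deals with the fluctuations of passage times. The other theorems are proved in Sections \ref{sec_iid} and \ref{sec_shift}.

\section{Properties of the rates}\label{sec_rates}

In the rest of the paper the coalescent is dustless and satisfies \eqref{A}. We write $|\Lambda|:=\Lambda([0,1])$. The letter $C$ denotes finite constants that may depend on $\Lambda$ and may change from line to line.

We use the following facts from \cite[Lemma 3.1]{DK}. The function $\mu$ is smooth and strictly increasing on $[1,\infty)$, with $\mu(1)=0$. Its second derivative is non-negative and decreasing. Moreover, $\kappa(x)$ increases and $\kappa(x)/(x-1)$ decreases. Put
\[f(y):=\kappa(e^y),\qquad\phi:=f'/f,\qquad\lambda(b):=\sum_{k=2}^b\binom bk\lambda_{b,k}.\]

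\begin{lem}\label{f}
For $y\ge\log2$, we have $0<\phi(y)\le2$ and $|\phi'(y)|\le3\phi(y)$. For integers $b\ge3$,
\[\Big|\frac{\lambda(b)}b-f'(\log b)\Big|\le C\,\frac{\kappa(b)}b.\]
\end{lem}

\begin{proof}
Let $x=e^y\ge2$. Since $\kappa(x)/(x-1)$ decreases, $\phi(y)=x\kappa'(x)/\kappa(x)\le x/(x-1)\le2$. The function $D(x):=x^2\kappa'(x)=x\mu'(x)-\mu(x)$ satisfies $D(1)=\mu'(1)>0$ and $D'(x)=x\mu''(x)\geq 0$. Thus $\phi>0$. As $\mu''$ decreases, $D(x)\ge\mu''(x)(x^2-1)/2$. It follows that
\[\frac{x\kappa''(x)}{\kappa'(x)}=\frac{xD'(x)}{D(x)}-2\in\big[-2,\tfrac23\big].\]
Now $\phi'/\phi=1+x\kappa''/\kappa'-\phi$ gives the bound on $\phi'$. Finally, by \eqref{mu},
\[(b-1)\mu(b)-b\mu(b-1)=\int\big(1-(1-p)^b-bp(1-p)^{b-1}\big)\frac{\Lambda(dp)}{p^2}=\lambda(b).\]
Hence $\lambda(b)/b=(b-1)\int_{b-1}^b\kappa'(x)\,dx=b\kappa'(b)(1+O(1/b))$, and $b\kappa'(b)=f'(\log b)\le2\kappa(b)$.
\end{proof}

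The process $N_n$ jumps from $b$ to $b(1-p)$ at rate $\nu_b(dp)$, where
\[\nu_b:=\sum_{k=2}^b\binom bk\lambda_{b,k}\,\delta_{(k-1)/b}.\]
Such a jump lowers $\log N_n$ by $w=w(p):=-\log(1-p)$. We call it \emph{small} if $p\le1/2$ and \emph{large} otherwise. Let $\nu(dp):=p^{-2}\Lambda(dp)$ on $(0,1]$. Let $\pi$ be the image of the measure $4\Lambda(dp)\,e^{-z}dz$ on $[0,1]\times(0,\infty)$ under the map $(p,z)\mapsto w(p)+z+\log2$. It is a finite measure on $[0,\infty]$.

\begin{lem}\label{jumps}
For $b\ge2$, the following statements hold:
\begin{enumerate}
\item $\int p\,\nu_b(dp)=\kappa(b)$ and $\int p^2\,\nu_b(dp)\le|\Lambda|$.
\item For increasing $g\ge0$, we have $\int_{p>1/2}g(w(p))\,\nu_b(dp)\le\int g\,d\pi$. The same holds with $\nu$ in place of $\nu_b$.
\item Let $\Lambda(\{0,1\})=0$ and $\mu_b(u):=\int(e^{-\ii uw}-1+\ii up)\,\nu_b(dp)$. Then, uniformly for $u$ in a bounded subset of $\R$,
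\[|\mu_b(u)-\mu(\ii u)|\le C\,\frac{\kappa(b)}b+C\int\Big(1\wedge\frac1{\sqrt{b(1-p)}}\Big)\Lambda(dp).\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first identity is the definition of $\mu(b)$. Let $P_{b,p}:=(B+1)/b$, where $B$ is binomial with parameters $b-2$ and $p$. Then
\[\Lambda_b:=\int\PP(P_{b,p}\in\cdot\,)\,\Lambda(dp)=\sum_{k=2}^b\frac{k(k-1)}{b(b-1)}\binom bk\lambda_{b,k}\,\delta_{(k-1)/b}\ \ge\ p^2\nu_b(dp),\]
and $\Lambda_b$ has mass $|\Lambda|$.

(ii) We have $1-P_{b,p}=(B'+1)/b$, where $B'$ is binomial with parameters $b-2$ and $1-p$. Therefore
\[\E\Big[\frac1{1-P_{b,p}}\Big]\le\frac b{(b-1)(1-p)}\le\frac2{1-p}.\]
By Markov's inequality, for $x\ge0$,
\[\nu_b(p>\tfrac12,\,w\ge x)\le4\Lambda_b(w\ge x)\le4\int\Big(1\wedge\frac{2e^{-x}}{1-p}\Big)\Lambda(dp)=\pi([x,\infty]).\]
Also $\nu(p>\frac12,\,w\ge x)\le4\Lambda(w\ge x)\le\pi([x,\infty])$. These tail bounds imply the claim.

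(iii) The function $G(p):=p^{-2}((1-p)^{\ii u}-1+\ii up)$ satisfies $|G|\le C$ and $|G'(p)|\le C/(1-p)$ on $[0,1)$. Hence
\[|G(p')-G(p)|\le C\Big(1\wedge\frac{|p'-p|}{1-p}\Big).\]
Since $\E|P_{b,p}-p|\le\sqrt{(1-p)/b}+1/b$, the second term of the asserted bound dominates $|\int G\,d\Lambda_b-\int G\,d\Lambda|$. From $(k-1)^2=k(k-1)-(k-1)$ we see that the positive measure $\Lambda_b-p^2\nu_b$ has mass $(|\Lambda|+\kappa(b))/b$. This accounts for the first term.
\end{proof}

Condition \eqref{A} enters through the decreasing function
\[\eta(y):=\int\pi(dw)\int_y^{y+w+1}\frac{dz}{f(z)},\qquad y\ge\log2.\]
By the definition of $\pi$,
\[\eta(y)\le\frac C{f(y)}+4\int_0^\infty\frac{\Lambda([1-e^{-z},1])}{f(y+z)}\,dz.\]
This tends to $0$ by \eqref{A} and dominated convergence. Since $f(y)\le Ce^y$ and $f(y+1)\le e^2f(y)$, we have altogether
\begin{equation}\label{eta}
e^{-y}+\frac1{f(y)}\ \le\ C\eta(y)\ \longrightarrow\ 0\qquad\text{as }y\to\infty.
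\end{equation}

\section{Laws of large numbers beyond small times}\label{sec_lln}

In this section and in Section \ref{sec_fluct}, let $n>r\ge15$ and
\[y_0:=\log r,\qquad y_1:=\log n,\qquad Y_t:=\log N_n(t),\qquad\rho:=\rho(r).\]
Note that $y_0-2\ge\log2$. Limits are taken along arbitrary sequences of such pairs $(r,n)$ with $r\to\infty$. Sums over $t\le\rho$ run over the jump times of $N_n$, and $p_t:=1-N_n(t)/N_n(t-)$. We use the compensation formula for finite Markov chains: for a real function $G$, the difference
\[\sum_{t\le\rho}G(Y_{t-},p_t)-\int_0^\rho\int G(Y_t,p)\,\nu_{N_n(t)}(dp)\,dt\]
has mean $0$ and second moment $\E\sum_{t\le\rho}G(Y_{t-},p_t)^2$.

\begin{lem}\label{occ}
Let $g,g^*\ge0$ be measurable, and suppose that $g(z)\le g^*(y)$ whenever $y_0<z\le y_1$ and $z\le y\le z+1$. Then
\[\E\int_0^\rho g(Y_t)\,dt\le e^3\int_{y_0}^{y_1+1}g^*(y)\,\frac{dy}{f(y)}.\]
\end{lem}

\begin{proof}
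The jumps of $N_n$ that start at or below $e^y$ have total size at most $e^y$. Hence $\E\int_0^\rho\mu(N_n(t))\one_{\{Y_t\le y\}}dt\le e^y$, and for $y\ge y_0$,
\begin{equation}\label{unit}
\E\int_0^\rho\one_{\{y-1\le Y_t\le y\}}\,dt\le\frac{e^y}{\mu(e^{y-1})}=\frac e{f(y-1)}\le\frac{e^3}{f(y)}.
\end{equation}
Now use $g(z)\le\int_z^{z+1}g^*(y)\,dy$ and Fubini's theorem.
\end{proof}

For $g=1$, $g=\phi$ and $g(y)=f(y)e^{-y}$, Lemma \ref{f} allows the choice $g^*=Cg$. We obtain
\begin{equation}\label{three}
\E[\rho]\le C\int_r^n\frac{dx}{\mu(x)}+\frac C{\kappa(r)},\qquad
\E\int_0^\rho\phi(Y_t)\,dt\le\frac C{\kappa(r)},\qquad
\E\int_0^\rho f(Y_t)e^{-Y_t}dt\le\frac Cr.
\end{equation}

The next lemma controls the large jumps. To a jump from $y>y_0$ to $y-w$ we assign the cost
\[\chi(y,w):=\begin{cases}1-f(y-w)/f(y),&y-w>y_0,\\ 1,&y-w\le y_0.\end{cases}\]
Let $V$ be the total cost of the large jumps of $Y$ during $[0,\rho]$.

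\begin{lem}\label{cost}
We have
\[\E[V]\le\E\int_0^\rho\int\chi(Y_t,w)\,\pi(dw)\,dt\le C\eta(y_0).\]
\end{lem}

\begin{proof}
The first inequality follows from Lemma \ref{jumps} (ii), because $\chi$ increases in $w$. For $y>y_0+w$ we have
\[\frac{\chi(y,w)}{f(y)}\le\frac1{f(y-w)}-\frac1{f(y)}.\]
The integral of the right-hand side over $(y_0+w,\infty)$ is at most $\int_{y_0}^{y_0+w}dy/f(y)$. Thus, for all $w\in[0,\infty]$,
\[\int_{y_0}^\infty\chi(y,w)\,\frac{dy}{f(y)}\le2\int_{y_0}^{y_0+w}\frac{dy}{f(y)}.\]
Moreover, $\chi(z,w)\le\chi(y,w+1)$ for $y_0<z\le y\le z+1$. Lemma \ref{occ} with $g^*(y)=\int\chi(y,w+1)\,\pi(dw)$ gives the second inequality.
\end{proof}

\begin{lem}\label{riemann}
Let $g>0$ be a $C^1$-function on $[\log2,\infty)$ with $|g'|\le3g$, and let $g\le2$ on $[y_0,\infty)$. Put
\[A:=\E\int_0^\rho g(Y_t)\,dt,\qquad B:=\sum_{t\le\rho,\ p_t>1/2}\ \int_{Y_t\vee y_0}^{Y_{t-}}g(y)\,dy.\]
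Then
\[\E\,\Big|\int_0^\rho f(Y_t)g(Y_t)\,dt-\int_{y_0}^{y_1}g(y)\,dy+B\Big|\le C\big(A+\sqrt A\big).\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of $p_tg(Y_{t-})$ over the small jumps in $[0,\rho]$, and let $Q:=\sum_{t\le\rho}p_t^2g(Y_{t-})$. Lemma \ref{jumps} (i) gives $\E[Q]\le|\Lambda|A$ and
\[0\le\kappa(b)-\int_{p\le1/2}p\,\nu_b(dp)\le2|\Lambda|.\]
So the compensator of $\Sigma$ differs from $\int_0^\rho f(Y_t)g(Y_t)\,dt$ by at most $2|\Lambda|A$ in $L^1$. It differs from $\Sigma$ by at most $(2\E[Q])^{1/2}$ in $L^2$.

On the other hand, $\int_{y_0}^{y_1}g-B$ is the sum of $\int_{Y_t\vee y_0}^{Y_{t-}}g$ over the small jumps in $[0,\rho]$. For $p\le1/2$ and $y>y_0$ we have $|\int_{y-w}^yg-pg(y)|\le Cp^2g(y)$. The truncation at $y_0$ affects only the jump at time $\rho$. If that jump is small, the truncation changes its term by at most $Cp_\rho\, g(Y_{\rho-})\le C\sqrt Q$. Hence $|\int_{y_0}^{y_1}g-B-\Sigma|\le C(Q+\sqrt Q)$, and the claim follows.
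\end{proof}

Let $n=X_0>X_1>\cdots$ be the states visited by $N_n$, and let $J(r):=\min\{j:X_j\le r\}$. Statement (ii) below extends the additive estimate in \cite[Proposition 2.2]{DK}, which requires $\int_r^ndx/\mu(x)\to0$.

\begin{prop}\label{lln}
As $r\to\infty$, the following statements hold:
\begin{enumerate}
\item $N_n(\rho(r))/r\to1$ in probability.
\item $\displaystyle\sum_{j<J(r)}\frac1{X_j}=\log\frac{\kappa(n)}{\kappa(r)}+o_P(1)$.
\item If $\int_r^ndx/\mu(x)\to0$, then $\kappa(r)\big(\rho(r)-\int_r^ndx/\mu(x)\big)=o_P(1)$.
\item If $r\le r'<n$ and $r'=O(r)$, then $\kappa(r)\big(\rho(r)-\rho(r')-\int_r^{r'}dx/\mu(x)\big)=o_P(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{cost} and \eqref{eta}, $V=o_P(1)$. On the event $\{V\le1/2\}$ the jump at time $\rho$ is small, so it starts in $(r,2r]$. By \eqref{unit} and Lemma \ref{jumps} (i), the sum of $p_t^2$ over all jumps starting in $(r,2r]$ has mean at most $C/\kappa(r)$. Hence $p_\rho=o_P(1)$, which proves (i).

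(ii) Apply Lemma \ref{riemann} with $g=\phi$. Then $A\to0$ by \eqref{three}. On $\{V\le1/2\}$, a large jump of cost $\chi$ contributes $-\log(1-\chi)\le2\chi$ to $B$, so $B\le2V$. Therefore
\[\int_0^\rho f'(Y_t)\,dt=\log\frac{\kappa(n)}{\kappa(r)}+o_P(1).\]
By Lemma \ref{f} and \eqref{three}, we may replace the left-hand side with $\int_0^\rho\lambda(N_n(t))/N_n(t)\,dt$. This is the compensator of $\sum_{j<J(r)}1/X_j$, and the difference between the two has second moment at most $\sum_{b>r}b^{-2}\to0$.

(iii) Apply Lemma \ref{riemann} with $g=\kappa(r)/f$. By \eqref{three}, $A\le\E[\rho]\to0$. Large jumps occur at rate at most $4|\Lambda|$, so $\PP(B\neq0)\le4|\Lambda|\,\E[\rho]\to0$.

(iv) Let $n':=N_n(\rho(r'))$. We have $\int_r^{r'}dx/\mu(x)\le\log(r'/r)/\kappa(r)\to0$, so (iii) holds uniformly over the initial states in $(r,r']$. The strong Markov property yields
\[\kappa(r)\Big(\rho(r)-\rho(r')-\int_r^{n'\vee r}\frac{dx}{\mu(x)}\Big)=o_P(1).\]
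Finally, $\kappa(r)\int_{n'\vee r}^{r'}dx/\mu(x)\le\log(r'/n')=o_P(1)$ by (i).
\end{proof}

\section{Proofs of Theorems \ref{universal} and \ref{lengths}}\label{sec_poisson}

For fixed $c>0$ we have $s_n(c)\to\infty$, and $s_n(c)<n$ once $n>c$. The ratios $s_n(c)/s_n$ and $\kappa(s_n(c))/\kappa(s_n)$ lie on the same side of $1$ and have product $c$. Thus both lie between $1$ and $c$. Differentiation gives $q_n'(c)=-\kappa(s_n)/(c\,\mu'(s_n(c)))$, and Lemma \ref{f} gives $\kappa\le\mu'\le3\kappa$ on $[2,\infty)$. Consequently,
\begin{equation}\label{slope}
\frac1{3c(c\vee1)}\le-q_n'(c)\le\frac1{c(c\wedge1)}\qquad\text{whenever }s_n(c)\ge2.
\end{equation}
Also, $N_n(T_i^n-)\le r$ if and only if $T_i^n>\rho(r)$. In particular,
\begin{equation}\label{equiv}
\xi_j^n\le c\quad\Longleftrightarrow\quad\T j>\rho(s_n(c)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{universal}]
Fix $c_1,\dots,c_k>0$, and put
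\[r_i:=s_n(c_i),\qquad J_i:=J(r_i),\qquad J:=\max_iJ_i,\qquad k_j:=\#\{i:J_i>j\}.\]
Given $N_n$ and the earlier mergers, the merger leading from $X_j$ to $X_{j+1}$ spares a uniformly chosen set of $X_{j+1}-1$ out of the $X_j$ blocks. Writing $(x)_k$ for falling factorials, we get, as in \cite[Section 5]{DK},
\[P_n:=\PP\big(T_i^n>\rho(r_i)\text{ for }1\le i\le k\,\big|\,N_n\big)=\prod_{j<J}\frac{(X_{j+1}-1)_{k_j}}{(X_j)_{k_j}}.\]
By Proposition \ref{lln} (i), $X_J\to\infty$ in probability. On the event $\{X_J>2k\}$, the logarithm of the $j$-th factor differs from $k_j\log((X_{j+1}-1)/X_j)$ by at most
\[2k^2\Big(\frac1{X_{j+1}-1}-\frac1{X_j}\Big)\le4k^2\Big(\frac1{X_{j+1}-1}-\frac1{X_j-1}\Big).\]
These errors add up to at most $4k^2/(X_J-1)$. Hence
\[P_n=(1+o_P(1))\prod_{i=1}^k\prod_{j<J_i}\frac{X_{j+1}-1}{X_j}=(1+o_P(1))\prod_{i=1}^k\Big[\frac{X_{J_i}-1}{n-1}\prod_{j<J_i}\Big(1-\frac1{X_j}\Big)\Big].\]
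We have $\sum_{j<J_i}X_j^{-2}\le1/(r_i-1)$. So by Proposition \ref{lln} (i) and (ii), the $i$-th bracket equals
\[(1+o_P(1))\,\frac{r_i}n\,\frac{\kappa(r_i)}{\kappa(n)}=(1+o_P(1))\,\frac{c_i}n.\]
Thus $(n)_kP_n\to c_1\cdots c_k$ in probability.

Let $\Xi_n:=\sum_{j\le n}\delta_{\xi_j^n}$. By exchangeability, $(n)_kP_n$ is the mass that the $k$-th factorial moment measure of $\Xi_n$, given $N_n$, assigns to $(0,c_1]\times\dots\times(0,c_k]$. Each subsequence has a further subsequence along which the above convergence holds almost surely, simultaneously for all $k$ and all rational $c_i$. Take finitely many disjoint intervals $(c,c']$ with rational endpoints. By taking differences, we see that along this subsequence the conditional joint factorial moments of their $\Xi_n$-counts converge to those of independent Poisson variables with means $c'-c$. The method of moments gives almost sure convergence of the conditional laws of these counts. Since $\{\xi_j^n\le c\}=\{\Xi_n((0,c])\ge j\}$, the conditional law of $(\xi_1^n,\dots,\xi_\ell^n)$ converges almost surely to the law of $(\Gamma_1,\dots,\Gamma_\ell)$ along the subsequence. This implies the theorem.
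\end{proof}

\begin{proof}[Proof of Theorem \ref{lengths}]
For fixed $c>0$, apply Proposition \ref{lln} (iv) to the smaller and the larger of the numbers $s_n$ and $s_n(c)$. This gives
\begin{equation}\label{local}
\kappa(s_n)\big(\rho(s_n(c))-\rho(s_n)\big)=q_n(c)+o_P(1).
\end{equation}
Let $\e>0$. By Theorem \ref{universal} and \eqref{slope}, there are $0<c_0<\dots<c_k$ such that, for large $n$, we have $\PP(c_0<\xi_j^n\le c_k)\ge1-\e$ and $q_n(c_{i-1})-q_n(c_i)\le\e$ for all $i$. If $c_{i-1}<\xi_j^n\le c_i$, then by \eqref{equiv},
\[\rho(s_n(c_i))<\T j\le\rho(s_n(c_{i-1})).\]
Using \eqref{local} for $c_0,\dots,c_k$, we conclude that
\[\big|\kappa(s_n)(\T j-\rho(s_n))-q_n(\xi_j^n)\big|\le2\e\]
with probability at least $1-2\e$ for large $n$.
\end{proof}

\section{Fluctuations of the passage times}\label{sec_fluct}

We return to the notation of Section \ref{sec_lln} and assume in addition that $\Lambda(\{0,1\})=0$. Fix any $m\ge0$; condition \eqref{C} is not required here. Put
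\[\psi(u):=\mu(\ii u)+\ii mu,\qquad\Psi(u):=\sup_{|v|\le u}|\psi(v)|,\qquad f_m:=f+m,\]
and, for $a>0$,
\[S(a):=\int_{y_0}^{y_1}\Psi\Big(\frac a{f_m(y)}\Big)\frac{dy}{f_m(y)}.\]
The function $\psi$ is continuous with $\psi(0)=0$ and $\operatorname{Re}\psi\le0$. For some $c>0$ and all small $u$,
\begin{equation}\label{re}
-\operatorname{Re}\psi(u)=\int(1-\cos uw)\,\nu(dp)\ge cu^2.
\end{equation}

\begin{prop}\label{cf}
Let $r\to\infty$, and let $a>0$ vary with $(r,n)$ in such a way that
\[a=O(\kappa(r)),\qquad S(a)=O(1),\qquad\lim_{\delta\downarrow0}\,\limsup_{r\to\infty}S(\delta a)=0.\]
Then
\[\E\exp\Big(\ii a\Big(\rho(r)-\int_{y_0}^{y_1}\frac{dy}{f_m(y)}\Big)\Big)=\exp\Big(\int_{y_0}^{y_1}\psi\Big(\frac a{f_m(y)}\Big)\frac{dy}{f_m(y)}\Big)+o(1).\]
\end{prop}

\begin{proof}
Let $a\le K\kappa(r)$ and $0<\delta\le1$. Constants may depend on $K$ and $m$, but not on $\delta$. For $y\ge y_0-2$, put
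\[u(y):=\frac a{f_m(y)},\qquad\tau(y):=\frac{\psi(u(y))}{f_m(y)},\qquad\bar\tau(y):=\frac{\Psi(u(y))}{f_m(y)},\qquad\omega(y):=\frac{\phi(y)}\delta+\Psi(\delta u(y)).\]
The functions $u$ and $\bar\tau$ decrease. In this range we have $f\le f_m\le Cf$, $u\le C$ and $|\tau|\le\bar\tau\le C/f$. Our test function is
\[h(y):=e^{H(y\vee(y_0-1))},\qquad H(y):=\int_{y_0}^y\big(\ii u(z)+\tau(z)\big)\,dz.\]
It satisfies $|h|\le C$, and $\operatorname{Re}H\le0$ on $[y_0,\infty)$. Let $\mathcal G$ be the generator of $Y$. Dynkin's formula gives
\[\big|\E[e^{\ii a\rho}h(Y_\rho)]-h(y_1)\big|\le\E\int_0^\rho|\mathcal Gh+\ii ah|(Y_t)\,dt.\]
By Proposition \ref{lln} (i) and $|H'|\le C$, we have $h(Y_\rho)\to1$ in $L^1$. We shall prove that
\begin{equation}\label{goal}
\E\int_0^\rho|\mathcal Gh+\ii ah|(Y_t)\,dt\le CS(\delta a)+C\eta(y_0)\Big(\frac1\delta+S(a)\Big).
\end{equation}
The proposition then follows by letting first $r\to\infty$ and then $\delta\to0$.

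\medskip

(a) \emph{The generator.} For $y=\log b>y_0$, let
\[D(y,p):=h(y-w)-h(y)\big(e^{-\ii u(y)w}-p\tau(y)\big).\]
We have $\int p\,\nu_b(dp)=f(y)$, $a=uf+um$ and $\tau f=\mu(\ii u)+\ii mu-m\tau$. Inserting these identities into $\mathcal Gh(y)=\int(h(y-w)-h(y))\,\nu_b(dp)$ yields
\begin{equation}\label{gen}
(\mathcal Gh+\ii ah)(y)=h(y)\big(\mu_b(u(y))-\mu(\ii u(y))+m\tau(y)\big)+\int D(y,p)\,\nu_b(dp).
\end{equation}
For $y-w\ge y_0-1$ we can write $H(y-w)=H(y)-\ii u(y)w-\Delta$, where
\[\Delta:=\int_{y-w}^y\big(\ii(u(z)-u(y))+\tau(z)\big)\,dz.\]

(b) \emph{Auxiliary bounds.} For $v>0$,
\[\tfrac12\,\nu(w\ge2/v)\le\int\Big(1-\frac{\sin vw}{vw}\Big)\nu(dp)=-\frac1v\int_0^v\operatorname{Re}\psi(s)\,ds\le\Psi(v).\]
The definition of $\pi$ gives $\pi((x,\infty))\le4\nu(w\ge x/2)+8|\Lambda|e^{-x/2}$, and \eqref{re} gives $e^{-x/2}\le C\Psi(4/x)$. Hence $\pi((x,\infty))\le C\Psi(4/x)$ for all $x>0$, so that
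\begin{equation}\label{tail}
\pi\big(\{w:\,wu(y)>4/\delta\}\big)\le C\Psi(\delta u(y)).
\end{equation}

Next, for $y_0-1\le z\le y$ and $w\ge0$,
\begin{equation}\label{split}
1\wedge\big(w(u(z)-u(y))\big)\le\frac8\delta\Big(1-\frac{f(z)}{f(y)}\Big)+\one_{\{wu(y)>4/\delta\}}.
\end{equation}
This is trivial if $f(z)\le f(y)/2$. Otherwise it follows from
\[u(z)-u(y)\le u(y)\Big(\frac{f(y)}{f(z)}-1\Big)\le2u(y)\Big(1-\frac{f(z)}{f(y)}\Big).\]

Now let $y>y_0$ and $y-1\le z\le y$. By Lemma \ref{f},
\[1-\frac{f_m(z)}{f_m(y)}\le1-\frac{f(z)}{f(y)}\le\int_z^y\phi(s)\,ds\le C(y-z)\phi(y).\]
Therefore
\begin{equation}\label{oscu}
0\le u(z)-u(y)\le C(y-z)\phi(y),\qquad0\le\frac1{f_m(z)}-\frac1{f_m(y)}\le C\,\frac{\phi(y)}{f(y)}.
\end{equation}
For $p\le1/2$ and bounded $v$, the derivative of $e^{-\ii vw}-1+\ii vp$ with respect to $v$ is $O(p^2)$. Together with Lemma \ref{jumps} (ii) and \eqref{tail} to \eqref{oscu}, this gives
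\[|\psi(u(z))-\psi(u(y))|\le C(u(z)-u(y))+2\int1\wedge\big(w(u(z)-u(y))\big)\,\pi(dw)\le C\omega(y).\]
Using \eqref{oscu} once more, we arrive at
\begin{equation}\label{osct}
|\tau(z)-\tau(y)|\le C\,\frac{\omega(y)}{f(y)}.
\end{equation}

(c) \emph{Small jumps.} Let $p\le1/2$. Then $w\le\log2$ and $w=p+O(p^2)$. By \eqref{oscu} and \eqref{osct},
\begin{align*}
|\Delta|&\le Cp^2\phi(y)+Cp\,\bar\tau(y-1)\le Cp,\\
|\Delta-p\tau(y)|&\le Cp^2\big(\phi(y)+\bar\tau(y)\big)+Cp\,\omega(y)/f(y).
\end{align*}
Moreover,
\[\frac{D(y,p)}{h(y)}=e^{-\ii u(y)w}(e^{-\Delta}-1)+p\tau(y)=p\tau(y)-\Delta+O(p|\Delta|).\]
With $|h(y)|\le1$ and Lemma \ref{jumps} (i), we obtain
\begin{equation}\label{small}
\int_{p\le1/2}|D(y,p)|\,\nu_b(dp)\le C\big(\omega(y)+\bar\tau(y-1)\big).
\end{equation}

(d) \emph{Large jumps.} Let $p>1/2$. If $y-w\le y_0$, then $|D(y,p)|\le C=C\chi(y,w)$. Otherwise, both $H(y-w)$ and $H(y)-\ii u(y)w$ have non-positive real part, so $|D(y,p)|\le(2\wedge|\Delta|)+\bar\tau(y)$. In this case
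\[|\Delta|\le w\big(u(y-w)-u(y)\big)+\int_{y-w}^y\bar\tau(z)\,dz.\]
By \eqref{split}, we have in both cases
\[|D(y,p)|\le\frac C\delta\,\chi(y,w)+2\cdot\one_{\{wu(y)>4/\delta\}}+\bar\tau(y)+\int_{(y-w)\vee y_0}^y\bar\tau(z)\,dz.\]
The right-hand side increases in $w$. Lemma \ref{jumps} (ii) and \eqref{tail} therefore give
\begin{equation}\label{large}
\int_{p>1/2}|D(y,p)|\,\nu_b(dp)\le\frac C\delta\int\chi(y,w)\,\pi(dw)+C\big(\omega(y)+\bar\tau(y)\big)+R(y),
\end{equation}
where $R(y):=\int\pi(dw)\int_{(y-w)\vee y_0}^y\bar\tau(z)\,dz$.

\medskip

(e) \emph{Integration along the path.} Write $\langle g\rangle:=\E\int_0^\rho g(Y_t)\,dt$. We bound $\langle g\rangle$ for each term $g$ arising from \eqref{gen}, \eqref{small} and \eqref{large}, using \eqref{eta} throughout.

By Lemma \ref{jumps} (iii), $|\mu_b(u(y))-\mu(\ii u(y))|\le Cf(y)e^{-y}+Cg_0(y)$, where
\[g_0(y):=\int\big(1\wedge e^{(w-y)/2}\big)\,\Lambda(dp).\]
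The first summand is covered by \eqref{three}. For the second, take $g^*=\sqrt e\,g_0$ in Lemma \ref{occ} and note that
\[\int_{y_0}^\infty\big(1\wedge e^{(w-y)/2}\big)\frac{dy}{f(y)}\le\int_{y_0}^{y_0+w}\frac{dy}{f(y)}+\frac2{f(y_0)}.\]
Both summands thus contribute at most $C\eta(y_0)$.

The terms involving $\chi/\delta$ and $\phi/\delta$ contribute at most $C\eta(y_0)/\delta$, by Lemma \ref{cost} and \eqref{three}.

For a decreasing function $g$ we may take $g^*(y)=g(y-1)$. This yields
\[\big\langle\Psi(\delta u(\cdot))\big\rangle\le CS(\delta a)+\frac C{f(y_0)},\qquad\langle\bar\tau\rangle\le\big\langle\bar\tau(\cdot-1)\big\rangle\le C\,\frac{1+S(a)}{f(y_0)}.\]
The second bound also covers the term $m\tau$ in \eqref{gen}.

Finally, for $R$ we take $g^*(y)=\int\pi(dw)\int_{y_0}^{y_1}\bar\tau(z)\one_{\{z\le y\le z+w+1\}}\,dz$. By Fubini's theorem,
\[\langle R\rangle\le C\int_{y_0}^{y_1}\bar\tau(z)\eta(z)\,dz\le C\eta(y_0)S(a).\]
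Adding these bounds proves \eqref{goal}.
\end{proof}

For later use, consider $m=0$. Then $\Psi(v)\le Cv+C\int(1\wedge vw)\,\Lambda(dp)$ for $v\le1$, and $\int_0^1(1\wedge vw)\,dv/v\le1+\log^+w$. Condition \eqref{B} says that $\log^+w$ is $\Lambda$-integrable. So under \eqref{B},
\begin{equation}\label{I}
I(\vartheta):=\int_0^\vartheta\Psi(v)\,\frac{dv}v<\infty\qquad\text{for all }\vartheta>0.
\end{equation}

\section{Proof of Theorem \ref{iid}}\label{sec_iid}

From now on $r=s_n$, so that $y_0=\log s_n$ and $f(y_1)=s_nf(y_0)$. Statement (i) means that $f(y)/y\to\infty$. It holds for coalescents coming down from infinity, since then $y/f(y)\le2\int_{y/2}^ydz/f(z)\to0$. Consider the statement
\begin{equation}\label{noshift}
\kappa(s_n)\big(\rho(s_n)-t_n\big)=o_P(1),
\end{equation}
which clearly implies (iii). We show that \eqref{noshift} is equivalent to (ii), that (i) implies \eqref{noshift}, and that (iii) implies (i).

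\medskip

(a) Let $\zeta_j^n:=n\bar F_n(\T j)$. Then $v_n(\T j)=s_n(\zeta_j^n)$, which means that $\kappa(s_n)(\T j-t_n)=q_n(\zeta_j^n)$. By Theorem \ref{lengths},
\begin{equation}\label{zeta}
q_n(\zeta_j^n)-q_n(\xi_j^n)=\kappa(s_n)\big(\rho(s_n)-t_n\big)+o_P(1).
\end{equation}
Assume \eqref{noshift}. The variables $\xi_j^n$ are tight in $(0,\infty)$, and $q_n$ is decreasing. So \eqref{zeta} and the lower bound in \eqref{slope} give $\zeta_j^n-\xi_j^n=o_P(1)$. Now (ii) follows from Theorem \ref{universal}.

Conversely, assume (ii), and let $0<\e<1/2$. Choose $j\ge2$ with $\PP(|\Gamma_j/j-1|\ge\e)<\e$. For large $n$, both $\zeta_j^n$ and $\xi_j^n$ lie in $[j(1-\e),j(1+\e)]\subset[1,\infty)$ with probability at least $1-2\e$. On this event, by \eqref{slope}, the left-hand side of \eqref{zeta} is at most $\log\frac{1+\e}{1-\e}$ in absolute value. As $\e$ is arbitrary, \eqref{noshift} follows.

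\medskip

(b) Assume (i). If the coalescent comes down from infinity, then $t_n\to0$, and \eqref{noshift} is Proposition \ref{lln} (iii). Otherwise $\Lambda(\{0,1\})=0$ and \eqref{I} holds. Take $m=0$ and $a=\vartheta f(y_0)$ with $\vartheta>0$. For any $M>0$ and large $n$, we have $f(y)\ge f(y_0)\vee My$ for all $y\ge y_0$. Hence
\[S(a)\le\int_0^\infty\Psi\Big(\frac a{f(y_0)\vee My}\Big)\frac{dy}{f(y_0)\vee My}=\frac{\Psi(\vartheta)+I(\vartheta)}M.\]
Thus $S(a)\to0$. By Proposition \ref{cf}, the characteristic function of $\kappa(s_n)(\rho(s_n)-t_n)$ tends to $1$ at every $\vartheta>0$. This proves \eqref{noshift}.

\medskip

(c) Suppose that (i) fails. Then the coalescent does not come down from infinity, so $\Lambda(\{0,1\})=0$. For large $k$, define $z_k$ by $f(z_k)=2^k$. If $z_{k+1}-z_k=o(2^k)$, then $z_{k+1}=o(2^k)$, and (i) would hold. So there is a $c>0$ such that $z_{k+1}-z_k\ge3c\,2^k$ for infinitely many $k$.

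We have $1\le s_{n+1}/s_n\le\kappa(n+1)/\kappa(n)\to1$. Hence for each large $k$ of this kind there is an $n$ with $y_0=\log s_n\in[z_k,z_k+1]$. We restrict attention to these $n$ and put
\[y':=y_0+cf(y_0),\qquad r':=e^{y'}.\]
For large $k$ we have $y'\le z_{k+1}$, so $f\le2f(y_0)$ on $[y_0,y']$. Since $f(y_1)=s_nf(y_0)$, this also shows that $r'<n$.

Take $m=0$. By \eqref{re}, there are $\vartheta,c'>0$ with $\operatorname{Re}\psi\le-c'$ on $[\vartheta/2,\vartheta]$. Let $a=\vartheta f(y_0)$, and let $\E_b$ refer to the coalescent started from $b$ blocks. The strong Markov property at $\rho(r')$ gives
\[\big|\E[e^{\ii a\rho(s_n)}]\big|\le\PP\big(N_n(\rho(r'))<r'/2\big)+\max_{r'/2\le b\le r'}\big|\E_b[e^{\ii a\rho(s_n)}]\big|.\]
The first term tends to $0$ by Proposition \ref{lln} (i). For initial states $b\in[r'/2,r']$ we have $S(\delta a)\le c\Psi(\delta\vartheta)$ for all $\delta\le1$, so Proposition \ref{cf} applies. The exponent appearing there has real part at most $-c'(cf(y_0)-\log2)/(2f(y_0))$. Along our subsequence, therefore,
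\[\limsup\big|\E[e^{\ii\vartheta\kappa(s_n)\rho(s_n)}]\big|\le e^{-cc'/2}<1.\]
This rules out (iii). \qed

\section{Proofs of Theorems \ref{cox} and \ref{general}}\label{sec_shift}

Both proofs use the following consequence of Theorem \ref{universal}. Let $U_n$ be a function of $N_n$, and let $U_n\tod U$ along some subsequence. Then along this subsequence
\begin{equation}\label{joint}
(U_n,\xi_1^n,\dots,\xi_\ell^n)\ \tod\ (U,\Gamma_1,\dots,\Gamma_\ell),
\end{equation}
where $U$ is independent of $(\Gamma_j)$. We evaluate characteristic functions only at arguments $\vartheta>0$, since negative arguments follow by conjugation.

\begin{proof}[Proof of Theorem \ref{cox}]
Here $f(y)\sim\theta y$. So the coalescent is dustless and does not come down from infinity, and \eqref{B} implies \eqref{A}. From $f(y_1)=e^{y_0}f(y_0)$ we get $y_1/y_0\to\infty$ and $y_0\sim\log\log n$. In particular, $\kappa(s_n)\sim\theta\log\log n$.

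Take $m=0$ and $a=\vartheta f(y_0)$. Substituting $y=xy_0$, we obtain
\[\int_{y_0}^{y_1}\psi\Big(\frac a{f(y)}\Big)\frac{dy}{f(y)}=\int_1^{y_1/y_0}\psi\Big(\frac{\vartheta f(y_0)}{f(xy_0)}\Big)\frac{y_0}{f(xy_0)}\,dx.\]
The right-hand integrand converges to $\psi(\vartheta/x)/(\theta x)$. For large $n$ it is dominated by $2\Psi(2\vartheta/x)/(\theta x)$, which is integrable over $[1,\infty)$ by \eqref{I}. The same bound gives $S(\delta a)\le2I(2\delta\vartheta)/\theta$. Proposition \ref{cf} and dominated convergence yield
\[\E\big[e^{\ii\vartheta\kappa(s_n)(\rho(s_n)-t_n)}\big]\ \longrightarrow\ \exp\Big(\frac1\theta\int_0^\vartheta\mu(\ii v)\,\frac{dv}v\Big).\]
The limit tends to $1$ as $\vartheta\to0$. By L\'evy's continuity theorem, $\kappa(s_n)(\rho(s_n)-t_n)\tod Z$. The claim now follows from Theorem \ref{lengths}, \eqref{joint} and \eqref{qalpha} with $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
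(i) Take $m$ from \eqref{C} and $a=\vartheta a_n$. On $[y_0,y_1]$ we have $a/f_m\le\vartheta$. By \eqref{C}, $\Psi(v)\le C_\vartheta v^\gamma$ for $v\le\vartheta$. Hence, for $\delta\le1$,
\begin{equation}\label{Sbound}
S(\delta\vartheta a_n)\le C_\vartheta(\delta\vartheta a_nb_n)^\gamma\le C_\vartheta(\delta\vartheta)^\gamma.
\end{equation}
Proposition \ref{cf} thus gives
\begin{equation}\label{close}
\E\big[e^{\ii\vartheta a_n(\rho(s_n)-t_n^*)}\big]-\E\big[e^{\ii\vartheta a_nZ_n}\big]\ \longrightarrow\ 0.
\end{equation}
By \eqref{Sbound} with $\vartheta=1$, the characteristic functions of $a_nZ_n$ are equicontinuous at $0$, so these variables are tight.

By \eqref{slope} and the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence along which $a_nZ_n\tod U$, $a_n/\kappa(s_n)\to c\in[0,1]$, and $q_n\to q$ locally uniformly. By \eqref{close}, also $a_n(\rho(s_n)-t_n^*)\tod U$. Theorem \ref{lengths} and \eqref{joint} show that both vectors in (i) converge in distribution to $(U+c\,q(\Gamma_j))_{j\le\ell}$ along this subsequence, with $U$ independent of $(\Gamma_j)$. This proves (i).

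(ii) For large $n$ we have $a_n=1/b_n$, and $a_n/\kappa(s_n)\to0$. So $\vartheta a_n/f_m\to0$ uniformly on $[y_0,y_1]$. By \eqref{C},
\[\int_{y_0}^{y_1}\psi\Big(\frac{\vartheta a_n}{f_m(y)}\Big)\frac{dy}{f_m(y)}=-(d+o(1))\,(\vartheta a_nb_n)^\gamma\ \longrightarrow\ -d\,\vartheta^\gamma.\]
Thus every subsequential limit in the proof of (i) has $c=0$ and $U$ distributed as $W$.
\end{proof}

\end{document}
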